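\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Solitary waves of every supercritical speed\\
for a Whitham--Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study travelling waves of the bidirectional Whitham system of Dinvay,
Dutykh and Kalisch. Dinvay and Nilsson found small solitary waves with
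nearly critical speed, for a class of dispersion operators of order greater
than $1/2$. We prove that solitary waves exist at every supercritical speed,
for every continuous, even, positive symbol growing faster than
$|\xi|^{1/4}$. The exponent $1/4$ is optimal for the kind of waves
constructed. For the water wave symbol we show that a non-cavitating solitary
wave of speed $c$ exists if and only if $|c|>1$, and that every such wave is a
symmetric, monotone wave of elevation. For the related Boussinesq system the
wave is also unique. The existence proof combines a mountain pass argument in
the cone of functions with non-negative Fourier transform with an a priori
estimate at the critical regularity.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

The subject of this paper is the system
\begin{equation}\label{sys}
 K\eta_t+Kv_x+(\eta v)_x=0,\qquad Kv_t+\eta_x+vv_x=0,
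\end{equation}
in which $\eta$ is the surface elevation, $v$ is a velocity, and $K=m(D)$ is
the Fourier multiplier with symbol $m$. Two symbols are of physical interest:
\begin{equation}\label{phys}
 m(\xi)=\xi\coth\xi\qquad\text{and}\qquad m(\xi)=1+b\xi^2,\quad b>0 .
\end{equation}
The first gives the fully dispersive water wave model of \cite{DDK}, whose
Cauchy problem is treated in \cite{DST}. The second gives the
$(-b,b,0,b)$-Boussinesq system of \cite{BCS}. Profiles $\eta(x+ct)$, $v(x+ct)$
that vanish at infinity satisfy
\begin{equation}\label{trav}
 Kv+\eta v+cK\eta=0,\qquad \eta+\tfrac12v^2+cKv=0 .
\end{equation}
A \emph{solitary wave} is a real solution $(\eta,v)\ne(0,0)$ of \eqref{trav}
with $K\eta,Kv\in H^\infty(\R)$. For $c\neq0$ and the symbols of
Definition~\ref{def} it is enough that $\eta,Kv\in L^2$, see Lemma~\ref{reg}.
Linear waves have phase speed $m(\xi)^{-1/2}$, so $c$ is called
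\emph{supercritical} when $c^2>1/\min m$.

Dinvay and Nilsson \cite[Theorem 1.2]{DN} obtained solitary waves as
constrained minimizers, for sufficiently small values of the constraint. Their
waves are small and have speed close to the critical one. They assume that $m$
has order $s>1/2$, that $0<m(\xi)-m(0)\lesssim|\xi|^{s'}$ near the origin with
$s'>1$, and that the kernel of $K^{-1/2}$ has certain integrability
properties. Dinvay \cite{Din} later constructed small waves, together with
their local uniqueness, by the implicit function theorem. Marstrander
\cite{Mar} found waves of every size for scalar equations with nonlocal
quadratic terms. As is pointed out there, this does not cover the cubic term
that appears when \eqref{trav} is reduced to one equation. We know of no
existence theorem for large solitary waves of \eqref{sys} with nonlocal $K$.

More is known for related models. Large solitary waves of the unidirectional
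Whitham equation are constructed in \cite{TWW,ENW}. For several local
Boussinesq systems, large waves were obtained by ODE, positive operator and
bifurcation methods \cite{Tol81,Chen00,BC,CJ}, and we claim no novelty for
existence alone in the local case. For the Euler equations, subcritical
solitary waves were excluded by Kozlov, Lokharu and Wheeler \cite{KLW}.

Our purpose is to find the full range of speeds for \eqref{sys}, and the
weakest dispersion under which this range is attained.

\subsection{The variational problem}

For $c\ne0$ put
\[
 \mu=c^{-2},\qquad \phi=-v/c,\qquad \psi=\mu\eta .
\]
Then \eqref{trav} takes the form
\begin{equation}\label{main}
 K\phi=\psi+\tfrac12\phi^2,\qquad K\psi=\phi\psi+\mu K\phi .
\end{equation}
This is the equation $\mathrm d\EE(\phi)=\mu\,\mathrm d\QQ(\phi)$ for the
functionals
\[
 \EE(\phi)=\frac12\int_\R\Big(K\phi-\frac12\phi^2\Big)^2\mathrm dx,\qquad
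 \QQ(\phi)=\frac12\int_\R\phi K\phi\,\mathrm dx
\]
on the real space $X=\{\phi\in L^2: K\phi\in L^2\}$. They are the functionals
of \cite{DN}, where the unknown is $u=-K^{1/2}\phi$ and the Lagrange
multiplier is $\lambda=-\mu$.

\begin{definition}\label{def}
A symbol $m$ is \emph{weakly admissible} if it is continuous, even, positive,
and
\begin{equation}\label{growth}
 m(\xi)/|\xi|^{1/4}\to\infty\quad\text{as }|\xi|\to\infty .
\end{equation}
We write $m_0=\min m$. A solitary wave is \emph{positive definite} if $c\ne0$
and $\widehat\phi,\widehat\eta\ge0$. It is \emph{non-cavitating} if the fluid
depth $1+\eta$ is non-negative.
\end{definition}

Every symbol allowed in \cite{DN} is weakly admissible. Our main result is the
following.

\begin{theorem}\label{T1}
Let $m$ be weakly admissible. For every $c$ with $c^2>1/m_0$ there is an even,
positive definite solitary wave of speed $c$. It satisfies
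$|v(0)|\ge\frac23|c|\,(m_0-c^{-2})$.
\end{theorem}

Both the range of speeds and condition \eqref{growth} are optimal.

\begin{theorem}\label{T2}
\textup{(i)} Let $m$ be weakly admissible. There is no positive definite
solitary wave with $c^2<1/m_0$. If $(m-m_0)^{-1}\notin L^2_{\rm loc}$, there
is none with $c^2=1/m_0$.

\textup{(ii)} Let $m(\xi)=1+|\xi|^s$ with $0<s\le1/4$, and let $|c|>1$. No
solitary wave of speed $c$ is positive definite, and none is non-cavitating.
\end{theorem}

For the physical symbols we can describe all waves whose surface does not
cross the bottom.

\begin{theorem}\label{T3}
Let $m$ be one of the symbols \eqref{phys}.

\textup{(i)} A non-cavitating solitary wave of speed $c$ exists if and only if
$|c|>1$.

\textup{(ii)} Every such wave satisfies $\eta>-v/c>0$. After a translation,
$\eta$ and $-v/c$ are even and strictly decreasing on $(0,\infty)$.

\textup{(iii)} If $m(\xi)=1+b\xi^2$, the non-cavitating wave of speed $c$ is
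unique up to translation.
\end{theorem}

Non-cavitation cannot simply be dropped from (i). For $b=1$ and $c^2=1/2$ the
pair $\phi=5\sech^2(x/2)$, $\eta=-\frac52\sech^4(x/2)$ is a solitary wave; see
\cite{Chen98} for explicit solutions of this kind.

Finally we return to the minimization problem of \cite{DN},
\[
 I_q=\inf\{\EE(\phi):\phi\in X,\ \QQ(\phi)=q\}.
\]
Let $\jx=(1+\xi^2)^{1/2}$. If $m\gtrsim\jx^{1/3}$, the embedding
$H^{1/6}\subset L^3$ shows that
\[
 \kappa=\sup\Big\{\int_\R\phi_1\phi_2\phi_3\,\mathrm dx:\
 \norm{K^{1/2}\phi_j}_{L^2}=1,\ j=1,2,3\Big\}<\infty .
\]

\begin{theorem}\label{T4}
Let $m$ be continuous and even, with $m\gtrsim\jx^{1/3}$ and
$m(\xi)-m_0=o(|\xi|^{1/2})$ as $\xi\to0$. Let $0<q<1/(2\kappa^2)$ and
$\theta=\kappa\sqrt{2q}$. Then $I_q$ is attained. Every minimizer $\phi$ gives,
after a translation, a positive definite solitary wave, with
$\norm{K\phi}_{L^2}^2\lesssim q$ and
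\[
 m_0(1-\theta)(1-\theta/2)\le\mu<I_q/q<m_0 .
\]
If $m(\xi)-m_0\lesssim|\xi|^{s'}$ near $0$ with $s'>1/2$, then
$I_q/q\le m_0-Dq^{s'/(2s'-1)}$ for some $D>0$ and all small $q$.
\end{theorem}

This contains \cite[Theorem 1.2]{DN}. For $m=\xi\coth\xi$ the range is
$0<q<\pi^3/16$, and the conclusion is false at $q=\pi^3/4$
(Remark~\ref{ilw}). We do not determine the largest possible range of $q$. Nor
do we prove uniqueness for $m=\xi\coth\xi$.

Let us outline the proofs. All coefficients in \eqref{main} are positive, so it
is natural to look for solutions with $\widehat\phi,\widehat\psi\ge0$. For
scalar equations this kind of positivity has been exploited by Albert
\cite{Alb} and by Lenzmann and Sok \cite{LS}. We keep in $\EE$ only the
positive part of the Fourier transform of $K\phi-\frac12\phi^2$, truncate the
frequencies, and apply the mountain pass argument of \cite{AR} to
$\EE-\mu\QQ$. This relaxation is what makes Palais--Smale sequences bounded,
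and it is inactive at critical points. To remove the truncation we use that
$K-\phi$ is a non-negative operator, which gives a bound on $K\phi$ in terms of
$\psi$ (Proposition~\ref{apriori}). Deriving bounds from the sign of a
linearized operator is a classical idea for stable solutions of elliptic
equations \cite{CR}; here it is carried out in frequency space. The a priori
bound needs only $m\gtrsim\jx^{1/4}$. The full strength of \eqref{growth} is
used to exclude vanishing and to prove smoothness. The nonexistence results in
Theorems~\ref{T2}(ii) and~\ref{T3} rest on a Pohozaev identity.

\section{Technical results}

We use $\widehat u(\xi)=\int u(x)e^{-ix\xi}\,\mathrm dx$. Integrals, norms and
convolutions in the frequency variable are taken with respect to
$\mathrm d\xi/2\pi$, so that Plancherel's theorem and the convolution theorem
hold without constants. The norm and inner product of $L^2$ are
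$\norm{\cdot}$ and $\ip\cdot\cdot$, and $\norm f_m^2=\int m|f|^2$. For
$0<N\le\infty$ let $\PP_N$ be the cone of even, non-negative functions in
$L^2$ that vanish outside $(-N,N)$, and let $\PP=\PP_\infty$. In terms of
$f=\widehat\phi$ and $g=\widehat\psi$, system \eqref{main} reads
\begin{equation}\label{F}
 mf=g+\tfrac12f*f,\qquad mg=f*g+\mu mf .
\end{equation}
It implies
\begin{equation}\label{F2}
 (m-\mu)g=f*g+\tfrac\mu2f*f .
\end{equation}
The first lemma does not use \eqref{growth}.

\begin{lemma}\label{pos}
Let $f\in\PP_N\setminus\{0\}$.

\textup{(a)} If $mf\ge\frac12f*f$ on $(-N,N)$, then $f>0$ a.e.\ on $(-N,N)$.

\textup{(b)} If $g\in\PP_N$, $\mu>0$ and \eqref{F} holds on $(-N,N)$, then
$g\ge\mu f$ and
\begin{equation}\label{schur}
 \ip h{f*h}\le\int(m-\mu)h^2\qquad\text{for all }h\in\PP_N .
\end{equation}
\end{lemma}

\begin{proof}
(a) The function $f*f$ is continuous and equals $\norm f^2$ at $0$, so $f>0$
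a.e.\ near $0$. If $f>0$ a.e.\ on $(-a,a)$, then $f*f>0$ on $(-2a,2a)$. The
claim follows by iteration.

(b) The second equation gives $g\ge\mu f$, so $g>0$ a.e.\ on $(-N,N)$.
Integrating
\[
 2h(\xi)h(\xi')\le h(\xi)^2\frac{g(\xi')}{g(\xi)}
 +h(\xi')^2\frac{g(\xi)}{g(\xi')}
\]
against $f(\xi-\xi')$ gives $\ip h{f*h}\le\int_{-N}^N h^2(f*g)/g$. Now use
\eqref{F2}.
\end{proof}

From here until the end of Section~\ref{S4} the symbol is weakly admissible.
Thus $\varepsilon_R=\sup_{|\xi|>R}\jx^{1/4}/m(\xi)$ tends to zero as
$R\to\infty$. The embedding $H^{1/4}\subset L^4$ and duality give
\begin{equation}\label{prod}
 \norm{f*g}\lesssim\norm{\jx^{1/4}f}\,\norm{\jx^{1/4}g},\qquad
 \norm{\jx^{-1/4}(f*g)}\lesssim\norm{\jx^{1/4}f}\,\norm g .
\end{equation}
The next estimate is the key to large waves.

\begin{proposition}\label{apriori}
Let $f,g\in\PP$ satisfy $\norm f_m<\infty$ and $mf\le g+\frac12f*f$. Suppose
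that $\ip h{f*h}\le\norm h_m^2$ for all $h\in\PP$ with $h\lesssim f$. Then
\[
 \norm{mf}\le C\big(\norm g+\norm g^4\big),
\]
where $C$ depends only on $\sup\jx^{1/4}/m$.
\end{proposition}

\begin{proof}
We may assume $f\neq0$. Fix $L\ge1$ and set $w=\min(\jx,L)^{1/8}$ and
$A=\norm{w^2f}<\infty$. The weight $w$ is even and subadditive. On the plane
$\xi_1+\xi_2+\xi_3=0$ consider the measure $\nu$ with density
$f(\xi_1)f(\xi_2)f(\xi_3)$ in the coordinates $(\xi_1,\xi_2)$. It is invariant
under permutations and has finite mass $\ip f{f*f}$. Write $w_j=w(\xi_j)$. The
hypotheses, with $h=wf$, give
\begin{equation}\label{a1}
 \int w_1w_2\,\mathrm d\nu\le\int mw^2f^2
 \le A\norm g+\frac12\int w_1^2\,\mathrm d\nu .
\end{equation}
By symmetry,
\[
 \int B\,\mathrm d\nu\le3A\norm g,\qquad
 B=w_1w_2+w_2w_3+w_3w_1-\tfrac12(w_1^2+w_2^2+w_3^2).
\]
If $w_1\ge w_2\ge w_3$, then $w_1-w_2\le w_3$ by subadditivity, and so
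\[
 B=w_3(w_1+w_2)-\tfrac12(w_1-w_2)^2-\tfrac12w_3^2\ge w_1w_3 .
\]
Hence $B\ge0$ everywhere, and on the region $\Omega=\{w_1\ge w_2\ge w_3\}$ we
have $\int_\Omega w_1w_3\,\mathrm d\nu\le3A\norm g$. Since $w^2\lesssim m$,
\eqref{a1} also gives
\begin{equation}\label{a2}
 A^2\lesssim A\norm g+\int_\Omega w_1^2\,\mathrm d\nu .
\end{equation}

Let $0<\delta\le1/2$. The part of $\Omega$ where $w_3\ge\delta w_1$ contributes
at most $3A\norm g/\delta$ to the last integral. On the remaining part
$w_2\ge w_1/2$, so that $w_3<2\delta w_j$ for $j=1,2$ and
\[
 w_1^2f(\xi_1)f(\xi_2)\le w_1^2f(\xi_1)^2+w_2^2f(\xi_2)^2 .
\]
For $t\le L^{1/8}$ the Cauchy--Schwarz inequality gives
\[
 \int_{w<t}f\le A\Big(\int_{\jx<t^8}\jx^{-1/2}\Big)^{1/2}\lesssim At^2 .
\]
Taking $t=2\delta w_j$, we see that the remaining part contributes at most a
constant times $\delta^2A\int w^4f^2=\delta^2A^3$. Thus \eqref{a2} becomes
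\[
 A\le C_0\big(\norm g/\delta+\delta^2A^2\big).
\]
With $\delta=\min\{1/2,(2C_0A)^{-1/2}\}$ the last term is absorbed, and we find
$A\lesssim\norm g+\norm g^2$. Letting $L\to\infty$ gives the same bound for
$\norm{\jx^{1/4}f}$. The result follows from
$\norm{mf}\le\norm g+\frac12\norm{f*f}$ and \eqref{prod}.
\end{proof}

A function with non-negative Fourier transform is largest at the origin. For
this reason no translations are needed in the following compactness lemma.

\begin{lemma}\label{weak}
Let $f_n,g_n\in\PP$ with $mf_n$ and $g_n$ bounded in $L^2$. Along a
subsequence, $mf_n\rightharpoonup mf$ and $g_n\rightharpoonup g$ in $L^2$ with
$f,g\in\PP$, and $f_n*f_n\to f*f$, $f_n*g_n\to f*g$ as distributions. If
$\liminf\norm{f_n*f_n}>0$, then $f\ne0$.
\end{lemma}

\begin{proof}
The cone $\PP$ is weakly closed. Let $\widehat\phi_n=f_n$ and
$\widehat\psi_n=g_n$. By Rellich's theorem $\phi_n\to\phi$ in $L^2_{\rm loc}$.
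The products $\phi_n^2$ and $\phi_n\psi_n$ are bounded in $L^1$, and therefore
converge to $\phi^2$ and $\phi\psi$ in $\mathcal S'$. Next split $f_n$ at
$|\xi|=R$. Using the Sobolev inequality for the high frequencies and
interpolation between $L^2$ and $L^\infty$ for the low ones, we get
\[
 \norm{f_n*f_n}^{1/2}=\norm{\phi_n}_{L^4}
 \lesssim\varepsilon_R+\Big(\int_{-R}^Rf_n\Big)^{1/2}.
\]
The last integral tends to $\int_{-R}^Rf$. If $f=0$, letting $n\to\infty$ and
then $R\to\infty$ shows that $\norm{f_n*f_n}\to0$.
\end{proof}

\begin{lemma}\label{reg}
Let $\mu\in\R$, and let $mf,g\in L^2$ satisfy \eqref{F} on $\R$. Then
$\jx^rmf$ and $\jx^rmg$ belong to $L^2$ for every $r\ge0$.
\end{lemma}

\begin{proof}
Let $\omega=\min(\jx,L)^r$, so that
$\omega(\xi+\xi')\le2^r(\omega(\xi)+\omega(\xi'))$. Put $F=|f|$, $G=|g|$,
$a_1=\norm{m\omega F}$ and $a_2=\norm{\omega G}$. Below, $C$ is independent of
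$L$ and $R$, and $C_R$ is independent of $L$. By \eqref{F},
\[
 m\omega F\le\omega G+C(\omega F)*F,\qquad
 \omega G\le|\mu|\omega F+Cm^{-1}\big((\omega F)*G+F*(\omega G)\big).
\]
Splitting at $|\xi|=R$ and using \eqref{prod} we obtain
\[
 a_1\le a_2+C\varepsilon_Ra_1+C_R,\qquad
 a_2\le C\varepsilon_R(a_1+a_2)+C_R .
\]
For large $R$ this bounds $a_1+a_2$ independently of $L$. Let $L\to\infty$. The
claim for $mg$ then follows from the second equation in \eqref{F}.
\end{proof}

\section{Existence of solitary waves}

Fix $0<\mu<m_0$. For $1\le N<\infty$ let $\chi_N$ be the indicator function of
$(-N,N)$. On the Hilbert space of real even $L^2$ functions supported in
$[-N,N]$ define
\[
 J(f)=\frac12\norm{g_f}^2-\frac\mu2\norm f_m^2,\qquad
 g_f=\chi_N\big(mf-\tfrac12f*f\big)_+ .
\]
On this space $\norm{f*h}\le C_N\norm f\norm h$. Hence $J$ is $C^1$, with the
locally Lipschitz gradient
\begin{equation}\label{grad}
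 \nabla J(f)=\chi_N\,(mg_f-f*g_f-\mu mf).
\end{equation}
For $f\in\PP_N$ the factor $\chi_N$ in $g_f$ is superfluous, so $J(f)$ does not
change when $N$ is increased.

\begin{lemma}\label{PS}
There are $\alpha,d>0$, independent of $N$, and a sequence $f_n\in\PP_N$ such
that $J(f_n)\to d_N\in[\alpha,d]$ and $\nabla J(f_n)\to0$.
\end{lemma}

\begin{proof}
For $f\in\PP_N$ we have $0\le mf\le g_f+\frac12f*f$. Thus
$\norm{g_f}\ge\norm{mf}-C\norm{mf}^2$ by \eqref{prod}, while
$\norm f_m^2\le\norm{mf}^2/m_0$. Since $\mu<m_0$, there are $r,\alpha>0$,
independent of $N$, such that $J(f)\ge\alpha$ when $\norm{mf}=r$. Fix $t$ so
large that $f_*=t\chi_1$ satisfies $\norm{mf_*}>r$ and $g_{f_*}=0$. Then
$J(f_*)<0$. Let $d_N$ be the infimum, over all paths in $\PP_N$ from $0$ to
$f_*$, of the maximum of $J$ on the path. Then $\alpha\le d_N\le d_1=:d$.

If no sequence as claimed exists, there is $\delta\in(0,\alpha/2)$ such that
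$\norm{\nabla J}\ge\delta$ on $\PP_N\cap\{|J-d_N|\le\delta\}$. Take a Lipschitz
function $\zeta:\R\to[0,1]$ which equals $1$ on $[-\delta,\delta]$ and vanishes
outside $[-2\delta,2\delta]$, and put
\[
 W=-\zeta(J-d_N)\frac{\nabla J}{1+\norm{\nabla J}} .
\]
For $f\in\PP_N$ we have $0\le g_f\le mf$, whence $\nabla J(f)\le m^2f$.
Therefore $f+tW(f)\in\PP_N$ for all small $t>0$. A closed set with this
property is invariant under the forward flow of a locally Lipschitz field
\cite{Bre}. The flow of $W$ is global and fixes $0$ and $f_*$. It does not
increase $J$, and on $\PP_N\cap\{|J-d_N|\le\delta\}$ it decreases $J$ at rate at
least $\delta^2/(1+\delta)$. It thus carries a path with
$\max J\le d_N+\delta$ to a path with $\max J\le d_N-\delta$, which is
impossible.
\end{proof}

\begin{proposition}\label{trunc}
There are $f,g\in\PP_N$ with $f\ne0$ that solve \eqref{F} on $(-N,N)$ and
satisfy $\norm g\le C$, where $C$ is independent of $N$.
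\end{proposition}

\begin{proof}
Take $f_n$ from Lemma~\ref{PS}, and write $g_n=g_{f_n}$, $e_n=\nabla J(f_n)$ and
$T_n=\ip{g_n}{f_n*f_n}$. Since $\ip{g_n}{mf_n}=\norm{g_n}^2+\frac12T_n$, formula
\eqref{grad} gives
\begin{equation}\label{b1}
 T_n=4J(f_n)-2\ip{e_n}{f_n},\qquad \mu f_n\le g_n+|e_n|/m_0 .
\end{equation}
In particular $\mu\ip{f_n}{f_n*f_n}\le T_n+C_N\norm{e_n}\norm{f_n}^2$. On the
other hand,
\begin{align*}
 \norm{f_n}_m^2&\le\ip{g_n}{f_n}+\tfrac12\ip{f_n}{f_n*f_n}\\
 &\le\frac{\norm{g_n}^2}{2m_0}+\frac12\norm{f_n}_m^2
 +\frac12\ip{f_n}{f_n*f_n},
\end{align*}
and $\norm{g_n}^2=2J(f_n)+\mu\norm{f_n}_m^2$. Together these yield
\[
 \Big(1-\frac\mu{m_0}\Big)\norm{f_n}_m^2
 \le\Big(\frac2{m_0}+\frac4\mu\Big)J(f_n)
 +C_N\norm{e_n}\big(1+\norm{f_n}_m^2\big).
\]
Hence $\limsup\norm{f_n}_m$ and $\limsup\norm{g_n}$ are bounded independently of
$N$. Also $T_n\to4d_N>0$, so $\liminf\norm{f_n*f_n}>0$. Lemma~\ref{weak} provides
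weak limits $f\ne0$ and $g$. They satisfy the second equation of \eqref{F} on
$(-N,N)$, because $e_n\to0$.

It remains to remove the positive part. Let $Z_n=\{|\xi|<N:g_n(\xi)=0\}$. On
$Z_n$ we have $f_n*g_n\le|e_n|$ by \eqref{grad}, and so by \eqref{b1}
\[
 \mu f_n*f_n\le|e_n|+f_n*|e_n|/m_0\qquad\text{on }Z_n .
\]
The function $g_n+\frac12f_n*f_n-mf_n$ vanishes on $(-N,N)\setminus Z_n$, and on
$Z_n$ it lies between $0$ and $\frac12f_n*f_n$. It therefore tends to zero in
$L^2(-N,N)$, which gives the first equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $f_N,g_N$ be given by Proposition~\ref{trunc}. By Lemma~\ref{pos}(b) and
Proposition~\ref{apriori}, $\norm{mf_N}$ is bounded. Pairing the second equation
of \eqref{F} with $f_N$ and using the first one, we get
\[
 \norm{g_N}^2=\mu\norm{f_N}_m^2+\tfrac12\ip{g_N}{f_N*f_N}.
\]
Since $\sqrt{m_0}\norm{f_N}_m\le\norm{mf_N}\le\norm{g_N}+\frac12\norm{f_N*f_N}$,
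the ratio $t=\norm{f_N*f_N}/\norm{g_N}$ satisfies
$1\le\frac\mu{m_0}(1+t/2)^2+t/2$. Thus $t\gtrsim1$, and
\[
 0<\norm{mf_N}\lesssim\norm{f_N*f_N}\lesssim\norm{mf_N}^2 .
\]
It follows that $\norm{f_N*f_N}\gtrsim1$ uniformly in $N$. Letting $N\to\infty$
in Lemma~\ref{weak}, we obtain $f,g\in\PP$ with $f\ne0$ that solve \eqref{F} on
$\R$. By Lemma~\ref{reg} they define a positive definite solitary wave.

Finally, $g\ge\mu f$ gives $\norm\phi\le\norm\eta$, and
$\norm\phi_{L^\infty}=\phi(0)$. By \eqref{F2},
$(K-\mu)\eta=\phi\eta+\frac12\phi^2$. Taking $L^2$ norms we find
$m_0-\mu\le\frac32\phi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\textup{(i)}]
For a positive definite wave the right side of \eqref{F2} is continuous, and it
is strictly positive by Lemma~\ref{pos}(a). Hence $m>\mu$ a.e., so that
$\mu\le m_0$. Moreover $(m-\mu)^{-1}\lesssim g\in L^2$ on each bounded interval.
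\end{proof}

\section{Existence of minimizers}\label{S4}

In this section the hypotheses of Theorem~\ref{T4} are in force, so $\theta<1$.
By duality, for real even $f$ and $h$,
\begin{equation}\label{kap}
 \norm{m^{-1}(f*h)}_m\le\kappa\norm f_m\norm h_m .
\end{equation}
It is not clear that replacing $\widehat\phi$ by $|\widehat\phi|$, as in
\cite{LS}, lowers $\EE$. We rearrange $\psi$ instead.

\begin{lemma}\label{rearr}
Let $f,g\in\PP$ satisfy $\norm f_m^2=2q$ and $mf\le g+\frac12f*f$. There are
$\tau\in(0,1]$ and $h\in\PP$ such that
\[
 \norm h_m^2=2q,\qquad mh=\tau g+\tfrac12h*h,\qquad
 \norm{mh}\lesssim\norm g+\norm g^4 .
\]
In particular $I_q\le\frac12\tau^2\norm g^2$. One can take $\tau<1$ unless
$mf=g+\frac12f*f$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the radial projection onto the ball $\norm h_m^2\le2q$. By
\eqref{kap}, the map $h\mapsto\Pi\, m^{-1}(\tau g+\frac12h*h)$ is a
$\theta$-contraction on the intersection of this ball with $\PP$. Its fixed
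point $h_\tau$ depends continuously on $\tau\ge0$, and $h_0=0$. If
$\norm{m^{-1}(\tau g+\frac12h_\tau*h_\tau)}_m^2=2q$ for some $\tau<1$, take
$h=h_\tau$. Otherwise the projection is inactive up to $\tau=1$, so
$mh_1=g+\frac12h_1*h_1$ and
\[
 (f-h_1)_+\le\tfrac12m^{-1}\big((f+h_1)*(f-h_1)_+\big).
\]
By \eqref{kap} this forces $f\le h_1$. As $\norm{h_1}_m\le\norm f_m$, we get
$f=h_1$, and we take $h=f$, $\tau=1$. In both cases \eqref{kap} shows that
Proposition~\ref{apriori} applies to $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Upper bound.} Let $f$ be the positive multiple of the indicator of
$(-\delta,\delta)$ with $\norm f_m^2=2q$, where $\delta\le1$. Then
$\frac12f*f\ge C_1\sqrt{q\delta}\,f$ for some $C_1>0$. Lemma~\ref{rearr} with
$g=(mf-\frac12f*f)_+$ gives
\[
 I_q\le\frac q{m_0}\Big(\max_{|\xi|\le\delta}m-C_1\sqrt{q\delta}\Big)_+^2 .
\]
For small $\delta$ this is less than $m_0q$. The last assertion of the theorem
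follows on taking $\delta$ to be a small multiple of $q^{1/(2s'-1)}$.

\emph{Subhomogeneity.} Write $\Psi(\phi)=K\phi-\frac12\phi^2$. Suppose that
$0<\QQ(\phi)\le q$, and put $f=|\widehat\phi|$, $g=|\widehat{\Psi(\phi)}|$ and
$t=\sqrt{q/\QQ(\phi)}$. Then $mf\le g+\frac12f*f$, so Lemma~\ref{rearr} applies to
$tf$ and $t(g-\frac{t-1}2f*f)_+$. Hence
\begin{equation}\label{subh}
 \EE(\phi)\ge\frac{I_q}q\,\QQ(\phi),
\end{equation}
with strict inequality if $\QQ(\phi)<q$ and $\ip g{f*f}>0$.

\emph{Existence.} By Lemma~\ref{rearr} there is a minimizing sequence $\phi_n$,
bounded in $X$, for which $f_n=\widehat\phi_n$ and $g_n=\widehat{\Psi(\phi_n)}$
lie in $\PP$. We have
\[
 \tfrac12\norm{f_n*f_n}\ge\norm{mf_n}-\norm{g_n}
 \ge\sqrt{2m_0q}-\sqrt{2I_q}-o(1).
\]
Lemma~\ref{weak} thus gives a weak limit $\phi\ne0$ with $mf=g+\frac12f*f$ and
$f,g\in\PP$. Here $f>0$ by Lemma~\ref{pos}(a), and $g\ne0$ by \eqref{kap}. Let
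$r_n=\phi_n-\phi$. The functions $r_n^2$ are bounded in $L^2$ and tend to zero in
$L^1_{\rm loc}$, hence weakly in $L^2$. So $\phi r_n\to0$ and
$\Psi(r_n)\rightharpoonup0$ in $L^2$. From
$\Psi(\phi_n)=\Psi(\phi)+\Psi(r_n)-\phi r_n$ we get
$\EE(r_n)\to I_q-\EE(\phi)$. Also $\QQ(r_n)\to q-\QQ(\phi)<q$. Applying
\eqref{subh} to $r_n$ gives $\EE(\phi)\le I_q\QQ(\phi)/q$. By the strict form of
\eqref{subh}, $\QQ(\phi)=q$, and $\phi$ is a minimizer.

\emph{Properties of minimizers.} Let $\phi$ be any minimizer, and put
$\psi=\Psi(\phi)$, $f=|\widehat\phi|$, $g=|\widehat\psi|$. Again $g\neq0$ by
\eqref{kap}, so $\tau<1$ is impossible in Lemma~\ref{rearr}. Thus
$mf=g+\frac12f*f$ and $f>0$. We now argue as in \cite{LS}. Comparing with
$m\widehat\phi=\widehat\psi+\frac12\widehat\phi*\widehat\phi$, we have equality in
the triangle inequality. Therefore the continuous function
$\sigma=(\widehat\phi*\widehat\phi)/(f*f)$ satisfies $|\sigma|=1$,
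$\widehat\phi=\sigma f$, $\widehat\psi=\sigma g$ and
$\sigma(\xi+\xi')=\sigma(\xi)\sigma(\xi')$. So $\sigma=e^{ix_0\xi}$, and after a
translation $\sigma=1$.

The Lagrange multiplier rule gives \eqref{F} for some $\mu\in\R$, and
Lemma~\ref{reg} applies. Pairing the first equation with $f$ and the second with
$g$, we obtain
\[
 (1-\theta/2)\norm f_m^2\le\ip fg\le\frac{\norm f_m\norm g_m}{m_0},\qquad
 (1-\theta)\norm g_m^2\le\mu\int mfg .
\]
Hence $\mu\ge m_0(1-\theta)(1-\theta/2)$. Pairing the second equation with $f$
gives $2\mu q=\norm g^2-\frac12\ip g{f*f}<2I_q$. Finally
$\norm{mf}^2\lesssim q$ by Proposition~\ref{apriori}, as $\norm g^2<2m_0q$.
\end{proof}

\begin{remark}\label{ilw}
Let $m=\xi\coth\xi$. By H\"older's inequality and symmetric rearrangement in
\eqref{jump} below, $\kappa$ is attained with $\phi_1=\phi_2=\phi_3$ a multiple of
a positive solution of $KQ=\frac12Q^2$. This is the solitary wave equation of the
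intermediate long wave model, whose only non-trivial $L^2$ solution, up to
translation, is $Q=\pi\sech(\pi x/2)$ \cite{AT}. Since $\QQ(Q)=\pi^3/4$, we find
$1/(2\kappa^2)=\pi^3/16$. At $q=\pi^3/4$ we have $I_q=\EE(Q)=0$. All minimizers
then have $\mu=0$ and correspond to no finite speed.
\end{remark}

\section{Non-cavitating waves}

In this section $m$ is one of the symbols \eqref{phys}, or $m=1+|\xi|^s$ with
$0<s\le1/4$. Let $\Lambda=K-1$. Then $\ip u{\Lambda u}$ equals either
$b\norm{u'}^2$ or
\begin{equation}\label{jump}
 \frac12\iint j(x-y)\big(u(x)-u(y)\big)^2\,\mathrm dx\,\mathrm dy,
\end{equation}
where $j=\frac\pi4\sinh^{-2}(\pi x/2)$ or $j=C_s|x|^{-1-s}$. Consequently, for
$u\in H^\infty$ and $a\ge0$,
\begin{equation}\label{markov}
 \ip h{\Lambda u}\ge\ip h{\Lambda h}\ge0,\qquad h=\min(u,a),
\end{equation}
and $\ip h{\Lambda h}=0$ only if $h=0$. The kernel $G$ of $K^{-1}$ is positive
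with integral $1$. For the fractional symbol it is a mixture of stable
densities. For the symbols \eqref{phys} it equals
$\frac1\pi\log\coth(\pi|x|/4)$ and $e^{-|x|/\sqrt b}/(2\sqrt b)$, respectively.

Let $c\ne0$ and put $z=\eta-\phi$. Then \eqref{main} gives
\begin{equation}\label{Z}
 K\phi=\mu\eta+\tfrac12\phi^2,\qquad Kz=\phi\eta,\qquad
 (K-\mu-\phi)\eta=\tfrac12\phi^2 .
\end{equation}
Neither $\phi$ nor $\eta$ vanishes identically for a solitary wave.

\begin{lemma}\label{sign}
\textup{(a)} Every non-cavitating wave has $z\ge0$.

\textup{(b)} If $\mu<1$, every non-cavitating wave has $\phi>0$, $z>0$ and
\begin{equation}\label{stab}
 \int\phi h^2\le\ip h{(K-\mu)h}\qquad\text{for all }h\in H^1 .
\end{equation}

\textup{(c)} If $\mu<1$, every positive definite wave is non-cavitating.
\end{lemma}

\begin{proof}
(a) The second equation of \eqref{Z} is $\Lambda z+(1+\eta)z=\eta^2$. Test it with
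$\min(z,0)$ and use \eqref{markov}.

(b) Testing $(K-\mu)\phi=\mu z+\frac12\phi^2$ with $\min(\phi,0)$ gives
$\phi\ge0$. Then $\phi>0$ and $z>0$ by \eqref{Z}, since $G>0$. For
$h\in C_c^\infty$, test the third equation of \eqref{Z} with $h^2/\eta$. Picone's
inequality $\ip{h^2/\eta}{\Lambda\eta}\le\ip h{\Lambda h}$, which holds pointwise
for the integrands of the forms above, gives \eqref{stab}. The general case
follows by density.

(c) Here \eqref{stab} follows from \eqref{schur} applied to $|\widehat h|$. Test
the third equation of \eqref{Z} with $h=\min(\eta,0)$ to get
$0\le\ip h{(K-\mu-\phi)h}\le\frac12\int h\phi^2\le0$. Thus $h\phi=0$, so
$\ip h{(K-\mu)h}=0$ and $h=0$.
\end{proof}

The following Pohozaev identity needs no information on the decay rate. Let $M$
be the multiplier with symbol $m-\xi m'$, and let $T=\int\eta\phi^2$.

\begin{lemma}\label{poh}
Every solitary wave with $c\neq0$ satisfies
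\begin{equation}\label{P}
 \ip\eta{M\eta}-\ip z{Mz}=\mu\norm\eta^2+T .
\end{equation}
If $m=1+b\xi^2$ and $\rho=z+\phi/2$, then also
\begin{equation}\label{first}
 2b\,\phi'\rho'=(1-\mu)\eta^2-z^2-\eta\phi^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Z},
\begin{equation}\label{cons}
 \eta'K\eta-z'Kz=\tfrac12(\mu\eta^2+\eta\phi^2)' .
\end{equation}
In the local case this integrates to \eqref{first}. In all cases, for real
$u\in H^\infty$,
\[
 \frac{2i}\epsilon\int e^{i\epsilon x}u'Ku\,\mathrm dx
 =\int\Big(m(\xi)-\xi\,\frac{m(\xi+\epsilon)-m(\xi)}\epsilon\Big)
 \widehat u(\xi)\,\widehat u(-\xi-\epsilon).
\]
The bracket is $O(\jx^2)$ uniformly for $0<\epsilon<1$; for the fractional symbol
use $|t^s-1|\le|t-1|$, $t\geq0$. So the right side tends to $\ip u{Mu}$ as
$\epsilon\to0$. Multiply \eqref{cons} by $2ie^{i\epsilon x}/\epsilon$, integrate,
and let $\epsilon\to0$.
\end{proof}

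\begin{proof}[Proof of Theorem \ref{T2}\textup{(ii)}]
By Lemma~\ref{sign}(c) it suffices to consider a non-cavitating wave. From
\eqref{Z} we have $\ip\eta{K\phi}=\mu\norm\eta^2+\frac12T$ and $\ip z{K\phi}=T$.
Adding and subtracting,
\[
 \ip\eta{K\eta}-\ip z{Kz}=\mu\norm\eta^2+\tfrac32T,\qquad
 \ip\phi{K\phi}=\mu\norm\eta^2-\tfrac12T .
\]
Put $Y=\norm\eta^2-\norm z^2$ and $\gamma=s/(1-3s)\in(0,1]$. Since $M=(1-s)K+s$,
identity \eqref{P} becomes $\frac12T=\gamma(\mu\norm\eta^2-Y)$. Therefore
\[
 \ip\phi{K\phi}=(1-\gamma)\mu\norm\eta^2+\gamma Y
 \ge\big((1-\gamma)\mu+\gamma\big)Y .
\]
On the other hand $\int\phi^3=2\ip\phi{K\phi}-2\mu\ip\eta\phi$, so \eqref{stab}
with $h=\phi$ gives
\[
 0<\ip\phi{K\phi}\le\mu\big(2\ip\eta\phi-\norm\phi^2\big)=\mu Y .
\]
These two inequalities are incompatible with $\mu<1$.
\end{proof}

From now on $m$ is one of the symbols \eqref{phys}. Existence in
Theorem~\ref{T3}(i) follows from Theorem~\ref{T1} and Lemma~\ref{sign}(c), and
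the inequalities in (ii) from Lemma~\ref{sign}(b). The next three propositions
complete the proof of Theorem~\ref{T3}.

\begin{proposition}
There is no non-cavitating solitary wave with $|c|\le1$.
\end{proposition}

\begin{proof}
If $c=0$, then \eqref{trav} gives $\Lambda v+(1+\eta)v=0$, so $v=\eta=0$. Suppose
that there is such a wave with $\mu\ge1$. The symbol of $M$ is
$\xi^2/\sinh^2\xi$ or $1-b\xi^2$, which is less than $1$ for $\xi\ne0$. By
\eqref{P},
\[
 \ip z{Mz}+\int\big((\mu-1)\eta^2+\eta\phi^2\big)<0 .
\]
Testing $\Lambda\eta=(\mu-1)\eta+\phi\eta+\frac12\phi^2$ with $\min(\eta,0)$ gives
\[
 \int_{\eta<0}\big((\mu-1)\eta^2+\phi\eta^2+\tfrac12\eta\phi^2\big)\ge0 .
\]
Subtracting, we obtain
\begin{equation}\label{n1}
 \ip z{Mz}+\int_{\eta\ge0}\big((\mu-1)\eta^2+\eta\phi^2\big)
 +\frac12\int_{\eta<0}\eta(z^2-\eta^2)<0 .
\end{equation}

We claim that
\begin{equation}\label{n2}
 \ip z{Mz}\ge\norm y^2-\ip y{\Lambda z}=\int(y^2+yz-y\eta\phi),
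\end{equation}
where $y=z$ if $m=1+b\xi^2$, and $y=\min(z,\mu)$ if $m=\xi\coth\xi$. In the first
case $M=1-\Lambda$ and equality holds. In the second case $M$ has a positive
kernel, because $\xi/\sinh\xi$ is the Fourier transform of
$\frac\pi4\sech^2(\pi x/2)$. As $z\ge y\ge0$, this gives
$\ip z{Mz}\ge\ip y{My}$. Moreover $M\ge1-\Lambda$, since
\[
 \sinh^2\xi\,\Big(\frac{\xi^2}{\sinh^2\xi}+\xi\coth\xi-2\Big)
 =\sum_{k\ge3}\frac{(k-2)(2\xi)^{2k}}{2\,(2k)!}\ge0 .
\]
Now \eqref{n2} follows from \eqref{markov}.

Insert \eqref{n2} into \eqref{n1}. We reach a contradiction by showing that the
resulting integrand is non-negative everywhere.

Consider first a point where $\eta=-p$ with $0<p\le1$. We have
$\phi=G*(\mu\eta+\frac12\phi^2)\ge-\mu$, so $z<\mu$ and $y=z$ at this point. The
integrand is
\[
 2z^2-zp(p+z)+\tfrac12p(p^2-z^2)=2(1-p)z^2+\tfrac12p(z-p)^2\ge0 .
\]
At a point where $\eta\ge0$ the integrand is
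\begin{equation}\label{n3}
 (\mu-1)\eta^2+\eta\phi(\phi-y)+y(y+z),
\end{equation}
which is non-negative unless $0<\phi<y$. For $m=1+b\xi^2$ this case does not
occur. Indeed, at a positive maximum of $\phi$ we would have $\eta\ge\phi>0$,
contradicting \eqref{first}. For $m=\xi\coth\xi$, the condition $0<\phi<y$
implies $y<\eta<y+z$. Since $y\le\mu$, \eqref{n3} is then at least
\[
 (\mu-1)\eta y-\tfrac14\eta y^2+\eta y=\eta y(\mu-y/4)\ge0 .\qedhere
\]
\end{proof}

Symmetry follows from the method of moving planes in integral form
\cite{CLO}, which was applied to the Whitham equation in \cite{BEP}.

\begin{proposition}\label{sym}
For a non-cavitating wave with $\mu<1$, after a translation, $\phi$ and $z$ are
even and strictly decreasing on $(0,\infty)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{sign}, $\phi$ and $z$ are positive solutions of
\begin{equation}\label{int}
 \phi=G*(\mu\phi+\mu z+\tfrac12\phi^2),\qquad z=G*(\phi^2+\phi z).
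\end{equation}
For $x>t$ write $u^t(x)=u(x)-u(2t-x)$. Then
\[
 (G*u)^t(x)=\int_t^\infty\big(G(x-y)-G(x+y-2t)\big)u^t(y)\,\mathrm dy,
\]
and the kernel lies strictly between $0$ and $G(x-y)$. Let $\Sigma_t$ be the set
of $x>t$ where $\phi^t>0$ or $z^t>0$. Put $a_1=\sup(\phi^t)_+$,
$a_2=\sup(z^t)_+$ and $\sigma_t=\norm G\,\norm\eta_{L^2(\Sigma_t)}$. From
\eqref{int},
\[
 a_1\le\mu a_1+\mu a_2+\sigma_ta_1,\qquad a_2\le\sigma_t(2a_1+a_2).
\]
So $\Sigma_t$ is empty whenever $\sigma_t$ is below a threshold depending only on
$\mu$, and in particular for large $t$. If $\Sigma_t$ is empty, \eqref{int} shows
that $\phi^t$ and $z^t$ are either both identically zero or both strictly
negative.

Let $t_0$ be the least number such that $\Sigma_t$ is empty for all $t\ge t_0$. It
is finite, because $\phi$ is positive and decays. If $\phi^{t_0}$ and $z^{t_0}$
were strictly negative, dominated convergence would give $\sigma_t\to0$ as
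$t\to t_0$, contradicting minimality. So the wave is even about $t_0$. It cannot
be even about a second point, so $\phi^t,z^t<0$ for $t>t_0$. This is strict
monotonicity.
\end{proof}

The last proof is a shooting argument in the spirit of \cite{Tol84,AmT}.

\begin{proposition}
For $m=1+b\xi^2$ and $\mu<1$ there is at most one non-cavitating wave, up to
translation.
\end{proposition}

\begin{proof}
Centre a wave as in Proposition~\ref{sym}, and let $\tau=\eta(0)/\phi(0)>0$. With
$\eta=\rho+\phi/2$, the equations are
\begin{equation}\label{ode}
 K\phi=\mu\eta+\tfrac12\phi^2,\qquad
 K\rho=\tfrac\mu2\eta+\phi\eta+\tfrac14\phi^2 .
\end{equation}
Evaluating \eqref{first} at $x=0$ gives $\phi(0)=\Phi(\tau)$ and
$\rho(0)=P(\tau)$, where
\[
 \Phi(\tau)=2-\tau^{-1}-\mu\tau,\qquad P(\tau)=(\tau-\tfrac12)\Phi(\tau).
\]
Substitution in \eqref{ode} yields $2b\phi''(0)=\eta(0)\Phi'(\tau)$ and
$2b\rho''(0)=-\eta(0)P'(\tau)$. Both $\phi$ and $\rho$ are largest at $0$, so
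$\tau$ belongs to
\[
 S=\{\tau>0:\Phi'(\tau)\le0\le P'(\tau)\}.
\]
This set is an interval, because $\Phi'$ is decreasing and
$P'=2+\frac\mu2-2\mu\tau-\frac1{2\tau^2}$ is concave.

Take two centred waves with $\tau_1\le\tau_2$, and put $h=\phi_1-\phi_2$,
$k=\rho_2-\rho_1$. Since $[\tau_1,\tau_2]\subset S$, we have $h(0),k(0)\ge0$. Also
$h'(0)=k'(0)=0$. Let a bar denote the mean of the two waves. Subtracting
the equations \eqref{ode} gives
\[
 Ah=-\mu k,\qquad Ak=-Wh,
\]
where $A=K-\frac\mu2-\bar\phi$ and $W=\frac\mu4+\bar\eta+\bar\phi>0$. By
\eqref{stab}, $A\ge\mu/2$. Hence the even solution of $A\omega=0$ with
$\omega(0)=1$ has no zeros and does not belong to $L^2$. Now
\[
 b\big(\omega^2(h/\omega)'\big)'=\mu\omega k,\qquad
 b\big(\omega^2(k/\omega)'\big)'=W\omega h .
\]
Integrating twice from $0$ gives a Volterra system with non-negative kernels,
whence $h\ge h(0)\omega$ and $k\ge k(0)\omega$. As $h,k\in L^2$, we conclude that
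$h(0)=k(0)=0$. The two waves have the same Cauchy data, so they coincide.
\end{proof}

\end{document}
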